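\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{A double-tetrahedral chain mimics a temperature-driven first-order phase transition even without Ising anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-electron double-tetrahedral chain of G\'alisov\'a and Stre\v{c}ka is considered with its Ising coupling $J$ replaced by a quantum XXZ exchange with transverse part $\gamma J$. It is proved that the thermal pseudo-transition persists for every $0<\gamma\le1$, including the isotropic point, in all magnetic fields $3\gamma J/2\le H<H_{\rm s}=(3+\sqrt{1+8\gamma^2})J/2$. As the ground-state phase boundary is approached, the entropy per unit cell develops a step of height at least $\ln2$. The width of the step is exponentially small, and the specific-heat peak is exponentially high, in the inverse pseudo-critical temperature. The upper limit $H_{\rm s}$ is optimal, and for $2J<H<H_{\rm s}$ the pseudo-transition has no counterpart in the Ising limit. A pseudo-transition is also established for the isotropic spin-1/2 Heisenberg antiferromagnet on the same lattice, in an interval of fields below $4J$. The proof uses neither a transfer matrix nor perturbation theory, and it does not assume a spectral gap.
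\end{abstract}

\maketitle

\section{Introduction}

One-dimensional lattice models allow cooperative phenomena to be examined with full mathematical control. The free energy of a quantum spin chain with finite-range interactions is analytic at all non-zero temperatures \cite{Ara69}, so such a chain has no thermal phase transition. It can nevertheless come very close to one. G\'alisov\'a and Stre\v{c}ka \cite{Gal15} solved a double-tetrahedral chain of localized Ising spins and mobile electrons and found an almost discontinuous entropy together with a huge peak of the specific heat. Anomalies of this kind are now called pseudo-transitions \cite{Sou18}.

Much has since been learned about them. They have universal quasicritical exponents \cite{Roj19}, they are related to the residual entropy at a ground-state phase boundary \cite{Roj20}, and they can be traced to a sign change of an effective field \cite{Kro21} or to a nearly reducible transfer matrix \cite{Roj26}. They can be made arbitrarily narrow at a fixed temperature \cite{Yin24}, and new examples continue to appear \cite{RS26,Sha26}. The models behind these results are either classical or consist of small quantum clusters joined through classical spins. Whether the phenomenon occurs in quantum chains without this structure was raised as a question in Ref.~\cite{RojFS}. Yin and Tsvelik \cite{Yin25} examined site-decorated Heisenberg ferrimagnets, with exact results for an infinitely strong ferromagnetic backbone. Closest to our approach is the work of Honecker {\it et al.} \cite{Hon16}, who described the fully frustrated Heisenberg ladder near its first-order quantum transition by a gas of domain walls with a numerically determined energy. We are not aware of a published proof of a pseudo-transition in a chain with isotropic antiferromagnetic exchange.

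In the present work we will remove the Ising assumption from the model of Ref.~\cite{Gal15}. We will show that the pseudo-transition survives up to the isotropic exchange, and that quantum fluctuations create it at fields where the Ising model has none. We will also treat the spin-1/2 Heisenberg double-tetrahedral chain \cite{Mam99,Mak11}. In both models the total spin of each triangle is conserved, but one of the competing phases is an interacting mixed-spin chain with no known exact solution. Our main task is to prove that a boundary of this phase costs a positive free energy. A positive boundary energy plays the same role in the proof of segregation in the Falicov-Kimball model \cite{Fre02}, where, however, the mobile particles do not interact with each other.

The paper is organized as follows. Section~\ref{sec:2} introduces the model and proves the estimate of the boundary free energy. Section~\ref{sec:3} derives its consequences for the ground state and the thermodynamics. Section~\ref{sec:4} summarizes the results and their limitations.

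\section{Spin-electron double-tetrahedral chain with quantum exchange}
\label{sec:2}

Let us consider $N$ triangular plaquettes, each occupied by two mobile electrons, which alternate with $N+1$ localized quantum spins $\bm\sigma_k$ of size $1/2$. The Hamiltonian reads
\begin{align}
{\cal H}={}&\sum_{k=1}^N\sum_{j=1}^3\Big[-t\sum_{\eta=\up,\dn}(c^\dag_{kj,\eta}c_{k(j+1),\eta}+{\rm h.c.})+Un_{kj,\up}n_{kj,\dn}\Big]\nonumber\\
&+J\sum_{k=1}^N(\bm\sigma_{k-1}+\bm\sigma_k,\bm S_k)_\gamma-H\sum_{k=1}^NS_k^z-H\sum_{k=0}^N\sigma_k^z .
\label{eq:H}
\end{align}
Here $j$ is taken modulo 3, $\bm S_k$ is the total electron spin of the $k$th plaquette, and $(\bm\sigma,\bm S)_\gamma=\sigma^zS^z+\gamma(\sigma^xS^x+\sigma^yS^y)$. We assume $t>0$, $U\ge0$ and $J>0$. The model of Ref.~\cite{Gal15} is $\gamma=0$, whereas $\gamma=1$ is the isotropic exchange. From now on $J=k_{\rm B}=1$ and $\beta=1/T$.

\subsection{Mixed-spin clusters}

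An isolated plaquette has two triplets with the energy $-t$, one triplet with the energy $2t$, and six singlets \cite{Gal15}. The lowest singlet has the energy
\begin{equation}
{\cal E}_0=\tfrac12\Big[U-2t-\sqrt{(U+2t)^2+32t^2}\Big],
\end{equation}
and the other five lie at least $3t/2$ above it. The multiplet of each plaquette is conserved by ${\cal H}$. As in the diamond chain \cite{Tak96,Hid09}, the singlets therefore cut the system into open mixed-spin clusters $\bm\sigma_0,\bm S_1,\bm\sigma_1,\dots,\bm S_\ell,\bm\sigma_\ell$ of arbitrary lengths $\ell\ge0$.

We rotate all localized spins by $\pi$ about the $z$ axis and measure energies from the fully polarized state. For a plaquette spin of size $S$, introduce the spin deviations $\nu=1/2-\sigma^z$ and $\mu=S-S^z$. One exchange bond then becomes
\begin{equation}
B(\bm\sigma,\bm S)=-\frac\mu2-\nu S^z-V,\qquad V=\frac\gamma2(\sigma^+S^-+\sigma^-S^+).
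\label{eq:B}
\end{equation}
The operator $V$ connects $|\up,\mu\rangle$ with $|\dn,\mu-1\rangle$ through the matrix element $\gamma\sqrt{X_\mu}/2$, where $X_\mu=\mu(2S+1-\mu)$ is the eigenvalue of $S^-S^+$. The cluster Hamiltonian and its free energy are
\begin{align}
K_\ell&=\sum_{k=1}^\ell\big[B(\bm\sigma_{k-1},\bm S_k)+B(\bm\sigma_k,\bm S_k)+H\mu_k\big]+H\sum_{k=0}^\ell\nu_k-\alpha(\nu_0+\nu_\ell),\nonumber\\
F_\ell&=-T\ln{\rm Tr}\,e^{-\beta K_\ell}.
\label{eq:K}
\end{align}
The model (\ref{eq:H}) has $S=1$ and $\alpha=0$. The more general form will be needed for the Heisenberg chain. The partition function of (\ref{eq:H}) is exactly
\begin{equation}
{\cal Z}=e^{\beta H/2}\sum_{\{S_k=0,1\}}W_0^{N-N_1}W_1^{N_1}\prod_ie^{-\beta F_{\ell_i}},
\label{eq:Z}
\end{equation}
where $N_1$ counts the triplets, the product runs over the $N-N_1+1$ clusters, and
\begin{equation}
W_0=e^{\beta H/2}\sum_{\rm singlets}e^{-\beta{\cal E}},\qquad
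W_1=e^{\beta(3H/2-1)}(2e^{\beta t}+e^{-2\beta t}).
\end{equation}

Decoupling one plaquette spin changes $K_\ell$ by a bounded operator. Hence $|F_{\ell+\ell'+1}-F_\ell-F_{\ell'}|$ is bounded uniformly in $\ell$, $\ell'$ and $T\le1$. By subadditivity, the limit $f(T)=\lim_{\ell\to\infty}F_\ell/\ell$ exists and
\begin{equation}
|F_\ell-\ell f|\le D\qquad(\ell\ge0,\ T\le1)
\label{eq:D}
\end{equation}
with a constant $D$. The function $f$ does not depend on $\alpha$. It is concave in $T$ and continuous at $T=0$, and we write $p=-f(0)$. The smallest cost of the two boundaries of a cluster is
\begin{equation}
\delta_T=\inf_{\ell\ge1}(F_\ell-\ell f).
\end{equation}
The rest of this section proves the following statement. {\it The boundary free energy satisfies
\begin{equation}
\delta\equiv\liminf_{T\to0}\delta_T>0
\label{eq:delta}
\end{equation}
in each of the two cases}
\begin{align}
{\rm(I)}&\quad S=1,\quad\alpha=0,\quad0<\gamma\le1,\quad3\gamma/2\le H<H_{\rm s};\nonumber\\
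{\rm(II)}&\quad S=3/2,\quad\alpha=3/4,\quad\gamma=1,\quad3<H<H_{\rm s}=4.\nonumber
\end{align}
Here
\begin{equation}
H_{\rm s}=\tfrac12\Big[2S+1+\sqrt{(2S-1)^2+8S\gamma^2}\Big]
\end{equation}
is the larger root of $(H-1)(H-2S)=2S\gamma^2$. Note that $H>2\alpha$ in both cases.

\subsection{Bulk energy}

Only two facts about the bulk will be required. The first is
\begin{equation}
p>0\quad\text{for}\quad H<H_{\rm s}.
\label{eq:ppos}
\end{equation}
Indeed, a single spin deviation has the energy $H-2S$ on a localized spin, the energy $H-1$ on a plaquette, and the hopping amplitude $-\gamma\sqrt{S/2}$. The bottom of its band is $H-H_{\rm s}$. Some wave packet of finite support thus has negative energy, and a periodic array of separated copies of this packet gives (\ref{eq:ppos}).

The second fact is a variational bound, similar in spirit to the matrix-product ansatz of Ref.~\cite{Kol97}. Start from the state with all $\sigma_k^z=-1/2$ and all $S_k^z=S$. Let each interior localized spin, independently of the others, stay down with probability $1-r$, or flip up while lowering its left or right neighbor, with probability $r/2$ for each side. Different choices give different configurations, because the magnetization to the left of a bond reveals whether that bond was used. Take the square roots of the probabilities as amplitudes. Each bulk bond then has
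\begin{equation}
\langle\sigma^zS^z\rangle=\Big(r-\frac12\Big)\Big(S-\frac r2\Big)-\frac r4,\qquad
\langle V\rangle\ge\gamma\sqrt{Sr(1-r)},
\end{equation}
where we used $X_2\ge X_1=2S$. Since there is one spin deviation per cell,
\begin{equation}
p\ge S+q-H,\qquad q=S(1-2r)+r^2+2\gamma\sqrt{Sr(1-r)}.
\label{eq:var}
\end{equation}
In case (I) we will use $q=1$ and $q=16/25+4\gamma/5$, which correspond to $r=0$ and $r=1/5$. In case (II), $r=1/7$ gives $q=27/14+1/49>1.9$.

\subsection{Boundary free energy}

Separate estimates of $F_\ell$ and $f$ are of no use for (\ref{eq:delta}), because their errors grow with $\ell$. We will instead compare a nearly optimal cluster with one that is twice as long and with one that is shorter by a cell.

Let $K$ and $K'$ be Hamiltonians on two finite-dimensional spaces, with free energies $F$ and $F'$. For any linear map $L$ from the first space to the second,
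\begin{equation}
\langle L^\dag L\rangle(F'-F)\le\langle L^\dag(K'L-LK)\rangle+T\|L\|^2,
\label{eq:eeb}
\end{equation}
where the averages refer to the Gibbs state of $K$. This is a form of the energy-entropy balance inequality \cite{Sew77}. To verify it, let $\rho_i$ and $\rho'_j$ be the Gibbs probabilities of the levels $E_i$ and $E'_j$. Then
\[
E'_j-E_i-(F'-F)=T\ln(\rho_i/\rho'_j)\ge-T\rho'_j/\rho_i ,
\]
and it suffices to multiply by $\rho_i|L_{ji}|^2$ and sum.

Suppose now that $\delta\le0$. Choose a sequence $T\to0$ along which $\delta_T\to\delta$, and lengths $\ell=\ell(T)\ge1$ with $F_\ell-\ell f\le\delta_T+T$. By the definition of $\delta_T$,
\[
F_{2\ell}-2F_\ell\ge-\delta_T-2T,\qquad
F_{\ell-1}-F_\ell\ge-f+\min(0,F_0-\delta_T)-T.
\]
As $K_0=(H-2\alpha)\nu_0$, we have $F_0\to0$. Therefore
\begin{equation}
\liminf(F_{2\ell}-2F_\ell)\ge0,\qquad\liminf(F_{\ell-1}-F_\ell)\ge p.
\label{eq:opt}
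\end{equation}
Pass to a subsequence along which the reduced Gibbs state of the three end spins $\bm\sigma_0,\bm S_1,\bm\sigma_1$ converges. In what follows $\langle\cdots\rangle$ denotes the limit, which is a real density matrix invariant under rotations about the $z$ axis. Let $P_\up$ and $P_\dn$ project onto the two states of $\sigma_0^z$. Let $V_0$ and $V_1$ be the operators $V$ of the bonds $(\bm\sigma_0,\bm S_1)$ and $(\bm\sigma_1,\bm S_1)$. Define
\begin{equation}
b=\langle P_\dn\rangle,\qquad\tau=\langle P_\up V_0\rangle=\langle P_\dn V_0\rangle,\qquad m=\langle P_\up(S_1^z-\alpha)\rangle.
\end{equation}

{\it Joining two clusters.} Let $K$ describe two independent copies of the cluster, with a prime marking the spins of the second copy. Merging $\bm\sigma_0$ and $\bm\sigma_0'$ into a single spin $\bm\sigma$ gives a cluster with the Hamiltonian $K'=K_{2\ell}$. We use the two maps
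\begin{equation}
L_\dn=|\dn\rangle\langle\dn\dn|,\qquad
L_\up=|\up\rangle\langle\up\up|+|\dn\rangle\big(\langle\dn\up|+\langle\up\dn|\big),
\end{equation}
which act as the identity on all other spins. The terms that do not contain $\bm\sigma_0$, $\bm\sigma_0'$ or $\bm\sigma$ cancel in $K'L-LK$. The remaining terms are
\begin{align*}
\text{in }K:&\quad\nu_0(H-\alpha-S_1^z)+\nu_0'(H-\alpha-S_1'^z)-V_0-V_0',\\
\text{in }K':&\quad\nu(H-S_1^z-S_1'^z)-V-V',
\end{align*}
where $V$ and $V'$ belong to the two bonds of $\bm\sigma$. For $L_\dn$ the diagonal terms contribute $-(H-2\alpha)b^2$, and each of $V_0$ and $V_0'$ contributes $\tau b$. Equations (\ref{eq:eeb}) and (\ref{eq:opt}) give
\begin{equation}
b\,[2\tau-(H-2\alpha)b]\ge0.
\label{eq:down}
\end{equation}

For $L_\up$, note that only terms conserving the magnetization of each copy have a non-zero average. We may thus replace $L_\up^\dag L_\up$ by $1-P_\dn P_\dn'$ and $L_\up^\dag VL_\up$ by $V_0P_\up'$. The diagonal terms contribute twice $\langle P_\dn P'_\up(\alpha-S_1'^z)\rangle=-bm$. The transverse terms contribute twice
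\[
\langle(1-P_\dn P_\dn')V_0-V_0P_\up'\rangle=2\tau-\tau b-2\tau(1-b)=\tau b .
\]
Hence
\begin{equation}
b\,(\tau-m)\ge0.
\label{eq:upm}
\end{equation}

{\it Shortening a cluster.} Write $K_\ell=K_{\ell-1}+R$, where $K_{\ell-1}$ acts on $\bm\sigma_1,\dots,\bm\sigma_\ell$ and
\begin{equation}
R=d+\nu_0(H-\alpha-S_1^z)-V_0-V_1,\qquad d=(H-1)\mu_1+\nu_1(\mu_1-S+\alpha).
\end{equation}
Take $K'=K_{\ell-1}$ and let $L=\langle\up,\mu|$ act on $\bm\sigma_0$ and $\bm S_1$. Then $K'L-LK=-LR$. If $\Pi_\mu$ projects onto $\mu_1=\mu$, Eqs.~(\ref{eq:eeb}) and (\ref{eq:opt}) give
\begin{equation}
\langle P_\up\Pi_\mu(R+p)\rangle\le0,\qquad\mu=0,1,\dots,2S.
\label{eq:cut}
\end{equation}
We will now reach a contradiction, first for $b=0$ and then for $b>0$.

{\it The case $b=0$.} Call an operator $A$ null if $\langle A^\dag A\rangle=0$. Sums and left multiples of null operators are null. If $A$ acts on $\bm\sigma_0,\bm S_1$ and is null, then $Y=[K_\ell,A]$ is null too. Indeed, before the limit is taken, stationarity of the Gibbs state gives
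\[
\langle Y^\dag Y\rangle=-\langle[K_\ell,Y^\dag]A\rangle\le\|[K_\ell,Y^\dag]\|\,\langle A^\dag A\rangle^{1/2},
\]
and the norm is bounded uniformly in $\ell$. Now $b=0$ means that $\sigma_0^+$ is null, and
\begin{align*}
[K_\ell,\sigma_0^+]&=-(H-\alpha-S_1^z)\sigma_0^++\gamma\sigma_0^zS_1^+,\\
[K_\ell,S_1^+]&=-(H-1+\nu_0+\nu_1)S_1^++\gamma S_1^z(\sigma_0^++\sigma_1^+).
\end{align*}
The first line shows that $S_1^+$ is null, and hence so is $\mu_1$. The second shows that $S_1^z\sigma_1^+$ is null, and hence so is $S\sigma_1^+=S_1^z\sigma_1^++\sigma_1^+\mu_1$. All three end spins are therefore fully polarized. Equation (\ref{eq:cut}) with $\mu=0$ becomes $p\le0$, contrary to (\ref{eq:ppos}).

{\it The case $b>0$.} Equations (\ref{eq:down}) and (\ref{eq:upm}) give $m\le\tau$ and $0<b\le2\tau/(H-2\alpha)$. The Schwarz inequality gives $\tau^2\le\gamma^2b\langle P_\up X_{\mu_1}\rangle/4$. Therefore
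\begin{equation}
0<\tau\le\frac{\gamma^2\langle P_\up X_{\mu_1}\rangle}{2(H-2\alpha)},
\label{eq:tau}
\end{equation}
and in particular $\langle P_\up\rangle>0$. Put $\Pi=1-\Pi_0$ and note that $P_\up\Pi V_0=P_\up V_0$. Summing (\ref{eq:cut}) over $\mu\ge1$ yields $\langle P_\up\Pi(d+p-V_1)\rangle\le\tau$. We multiply this by a number $w>0$, add $m\le\tau$, and use (\ref{eq:tau}). The result is $\langle P_\up M\rangle\le0$, where
\begin{equation}
M=S-\alpha-\mu_1-\frac{(1+w)\gamma^2X_{\mu_1}}{2(H-2\alpha)}+w\Pi(d+p)-\frac w2(\Pi V_1+V_1\Pi)
\label{eq:M}
\end{equation}
acts on $\bm\sigma_1$ and $\bm S_1$ only. It remains to choose $w$ so that $M$ is positive definite. This matrix consists of $2\times2$ blocks on the pairs $\{|\dn,\mu-1\rangle,|\up,\mu\rangle\}$ and of the two isolated diagonal entries $|\up,0\rangle$ and $|\dn,2S\rangle$.

In case (I) take $w=4/\gamma$. The isolated entries are $1$ and $c_2+w$, and the blocks are
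\begin{equation}
\begin{pmatrix}1&-\sqrt2\\-\sqrt2&c_1\end{pmatrix},\qquad
\begin{pmatrix}c_1&-2\sqrt2\\-2\sqrt2&c_2\end{pmatrix}.
\end{equation}
We thus need $c_1>2$ and $c_1c_2>8$. The assumption $H\ge3\gamma/2$ gives $wH\ge6$ and $(1+w)\gamma^2/H\le10/3$. With (\ref{eq:var}) we obtain
\begin{align}
c_1&=w(H-1+p)-\frac{(1+w)\gamma^2}H\ge\frac{4q}\gamma-\frac{10}3,\nonumber\\
c_2&=w(2H-2+p)-1-\frac{(1+w)\gamma^2}H\ge\frac{4(q-1)}\gamma+\frac53 .
\end{align}
For $\gamma\le9/20$, the choice $q=1$ gives $c_1\ge50/9$ and $c_1c_2\ge250/27>8$. For $9/20\le\gamma\le1$, the second choice of $q$ gives
\[
c_1\ge\frac{64}{25\gamma}-\frac2{15}>2,\qquad c_2\ge\frac{73}{15}-\frac{36}{25\gamma}>0 .
\]
The product of these two lower bounds is a concave quadratic function of $1/\gamma$. Its values at the ends of the interval are $250/27$ and $46774/5625$, and both exceed $8$.

In case (II) take $w=2$. The coefficient of $-X_{\mu_1}$ in (\ref{eq:M}) is at most $1$, while $H-1+p\ge2.4$ and $H-1\ge2$. The isolated entries are at least $0.75$ and $12.05$, and the blocks are bounded below by
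\begin{equation}
\begin{pmatrix}0.75&-\sqrt3/2\\-\sqrt3/2&1.55\end{pmatrix},\quad
\begin{pmatrix}2.05&-2\\-2&3.55\end{pmatrix},\quad
\begin{pmatrix}6.05&-\sqrt3\\-\sqrt3&7.55\end{pmatrix}.
\end{equation}
All three determinants are positive.

In both cases $M>0$, which contradicts $\langle P_\up M\rangle\le0$ and $\langle P_\up\rangle>0$. This completes the proof of (\ref{eq:delta}).

\section{Results and discussion}
\label{sec:3}

In this section we will draw the physical consequences of (\ref{eq:delta}). The free energy $g$, the entropy ${\cal S}$ and the specific heat $C$ are taken per unit cell in the limit $N\to\infty$. Both $g$ and $f$ are analytic for $T>0$ \cite{Ara69}. In Secs.~\ref{sec:gs} and \ref{sec:lt} we fix any $U\ge0$ and any $\gamma$ and $H$ allowed in case (I).

\subsection{Free energy and ground state}
\label{sec:gs}

Two phases compete. In the frustrated (FRU) phase all plaquettes are in the lowest singlet and the localized spins follow the field. In the triplet phase the plaquettes retain a free chirality, and their spins form an infinite mixed-spin chain with the localized spins. This phase continues the ferrimagnetic phase of Ref.~\cite{Gal15} to $\gamma>0$. The two free energies are
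\begin{equation}
g_0={\cal E}_0-\frac H2,\qquad g_1=1-t-\frac{3H}2-T\ln2+f(T).
\end{equation}

Consider a term of (\ref{eq:Z}) with $n_{\rm w}$ walls, that is, indices $k$ with $S_k\ne S_{k+1}$. It contains between $n_{\rm w}/2$ and $n_{\rm w}/2+1$ clusters with $\ell\ge1$. Each of them obeys $F_\ell\ge\ell f+\delta_T$, and $\delta_T>0$ at low temperatures. The sum of $z^{n_{\rm w}}$ over all sequences is $2(1+z)^{N-1}$, so that
\[
e^{-\beta g}\le\max(W_0e^{-\beta F_0},W_1e^{-\beta f})\,(1+e^{-\beta\delta_T/2}).
\]
Keeping only the two uniform sequences gives $g\le\min(g_0,g_1)$. Consequently
\begin{equation}
0\le\min(g_0,g_1)-g\le T\big(e^{-\beta\delta_T/2}+e^{-\beta H}+5e^{-3\beta t/2}\big)\le e^{-c/T}.
\label{eq:main}
\end{equation}
The last inequality holds for any fixed $0<c<\min(\delta/2,H,1/2)$ and all sufficiently small $T$, uniformly in $t\ge1/3$. The exponential form of the error cannot be improved. Indeed, at $g_0=g_1$ the same summation with $F_\ell\le\ell f+D$ gives $g_0-g\ge T\ln(1+e^{-\beta D/2})$.

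The concentration of triplets $x=\lim\langle N_1\rangle/N$ distinguishes the two phases. Adding a term $-\lambda N_1$ to ${\cal H}$ merely replaces $g_1$ by $g_1-\lambda$ in (\ref{eq:main}). By Jensen's inequality it lowers $g$ by at least $\lambda x$. The choice $\lambda=g_1-g_0$ gives
\begin{equation}
x\le\frac{e^{-c/T}}{g_1-g_0}\quad\text{if }g_1>g_0,\qquad
1-x\le\frac{e^{-c/T}}{g_0-g_1}\quad\text{if }g_1<g_0.
\label{eq:x}
\end{equation}
At zero temperature the difference $g_1-g_0$ equals
\begin{equation}
\varepsilon=\tfrac12\Big[\sqrt{(U+2t)^2+32t^2}-U\Big]-Q,\qquad Q=H+p-1\ge1,
\label{eq:eps}
\end{equation}
and it changes sign at
\begin{equation}
t_{\rm b}=\frac{\sqrt{U^2+36UQ+36Q^2}-U}{18}\ge\frac13 .
\end{equation}
The same bounds hold for any fixed $t>0$ with a smaller $c$. The triplet phase ($t<t_{\rm b}$) and the FRU phase ($t>t_{\rm b}$) therefore meet at a direct first-order ground-state transition, with no phase of finite clusters between them.

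\subsection{Low-temperature thermodynamics}
\label{sec:lt}

Let $s(T)=-f'(T)$ be the entropy of the mixed-spin chain. It is non-negative and non-decreasing, so it has a limit $s_0\ge0$ as $T\to0$. One expects $s_0=0$, but we will not assume this. For $t>t_{\rm b}$ the difference
\begin{equation}
g_1-g_0=\varepsilon-\int_0^T[\ln2+s(T')]\,dT'
\label{eq:diff}
\end{equation}
vanishes at a unique pseudo-critical temperature. As $t\to t_{\rm b}^+$, it satisfies
\begin{equation}
T_{\rm pc}=\frac{\sqrt{(U+2t)^2+32t^2}-U-2Q}{\ln4+2s_0}\,[1+o(1)].
\label{eq:Tpc}
\end{equation}
In the Ising limit $Q=1$ and $s_0=0$, and one recovers the formulas for $t_{\rm b}$ and $T_{\rm pc}$ of Ref.~\cite{Gal15}.

Fix $0<c'<c$ and put $\Delta T=e^{-c'/T_{\rm pc}}$. Divide the interval $|T-T_{\rm pc}|\le2\Delta T$ into four equal parts. On this interval the error in (\ref{eq:main}) is at most $2e^{-c/T_{\rm pc}}=o(\Delta T)$. The chord slopes of $g$ over the four parts hence differ by $o(1)$ from those of $\min(g_0,g_1)$. The two slopes on the left tend to $0$, and the two on the right tend to $-(\ln2+s_0)$. Since $g$ is concave, its derivative at each of the points $T_{\rm pc}\pm\Delta T$ lies between the two adjacent slopes. At these points $|g_1-g_0|\ge\Delta T\ln2$, so (\ref{eq:x}) determines $x$ as well.

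We have arrived at our main result. {\it For all $U\ge0$, $0<\gamma\le1$ and $3\gamma/2\le H<H_{\rm s}$ there is a constant $c'>0$ such that, with $\Delta T=e^{-c'/T_{\rm pc}}$ and $t\to t_{\rm b}^+$,
\begin{align}
{\cal S}(T_{\rm pc}-\Delta T)&\to0,&{\cal S}(T_{\rm pc}+\Delta T)&\to\ln2+s_0\ge\ln2,\nonumber\\
x(T_{\rm pc}-\Delta T)&\to0,&x(T_{\rm pc}+\Delta T)&\to1 .
\label{eq:jump}
\end{align}
Moreover, for $t$ sufficiently close to $t_{\rm b}$,}
\begin{equation}
\max_{|T-T_{\rm pc}|\le\Delta T}C(T)\ge\frac{T_{\rm pc}}3\,e^{c'/T_{\rm pc}}.
\label{eq:peak}
\end{equation}
The last inequality follows from (\ref{eq:jump}) by the mean-value theorem, because $C=T\,d{\cal S}/dT$ and $\ln2>2/3$.

For the isotropic exchange this result covers $3J/2\le H<3J$. As $\gamma\to0$ the window opens to the whole interval $0<H<2J$ in which the ferrimagnetic and FRU phases of the Ising model meet. The field $H=J$ highlighted in Ref.~\cite{Gal15} is covered for all $\gamma\le2/3$.

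\subsection{Role of the magnetic field}
\label{sec:field}

Let us show that the upper limit $H_{\rm s}$ cannot be raised. Put $h=H_{\rm s}/2$, so that $(h-1/2)(h-S)=\gamma^2S/2$. On the pair $\{|\up,\mu\rangle,|\dn,\mu-1\rangle\}$ the operator $\tilde B=B+h(\nu+\mu)$ has the matrix
\begin{equation}
\begin{pmatrix}\mu(h-\frac12)&-\frac\gamma2\sqrt{X_\mu}\\[2pt]-\frac\gamma2\sqrt{X_\mu}&\ h-S+(\mu-1)(h+\frac12)\end{pmatrix}.
\label{eq:Bt}
\end{equation}
Its determinant vanishes for $\mu=1$ and is positive for $\mu\ge2$, because $X_\mu\le2S\mu$. The state $|\up,0\rangle$ has eigenvalue zero and the state $|\dn,2S\rangle$ has a positive eigenvalue. Thus $\tilde B\ge0$.

For $H>H_{\rm s}$ and $\alpha=0$ it follows that $K_\ell\ge(H-H_{\rm s})(\sum_k\nu_k+\sum_k\mu_k)$. Hence $p=0$ and
\[
0\le-\beta F_\ell\le-(2\ell+1)\ln\big[1-e^{-\beta(H-H_{\rm s})}\big].
\]
Up to exponentially small terms, Eq.~(\ref{eq:Z}) then gives $g=g_0-T\ln(1+2e^{-\varepsilon/T})$. By concavity, the entropy converges as $\varepsilon\to0^+$ to the corresponding smooth function of $T/\varepsilon$. Above $H_{\rm s}$ the singlet-triplet crossover is therefore an ordinary Schottky anomaly, whose width is comparable to its position.

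This argument includes $\gamma=0$, where $H_{\rm s}=2J$. The pseudo-transition found for $2J<H<H_{\rm s}$ is thus {\it caused} by the transverse exchange. In this range a spin deviation lowers the energy only by moving through a sequence of triplets, and the singlets obstruct this motion.

Some lower limit on the field is also needed in (\ref{eq:delta}), although we do not claim that $3\gamma/2$ is optimal. For $\gamma=1$, the operator $K_1$ has the eigenvalue $2H-3$, while $\bm\sigma\cdot(\bm S+\bm S')\ge-3/2$ implies $p\le5/2$. Hence $\delta\le2H-1/2$, which is negative for $H<1/4$. Short clusters are then favorable, as in the tetramer-dimer phase of the diamond chain \cite{Tak96}.

\subsection{Heisenberg double-tetrahedral chain}
\label{sec:heis}

Finally, we replace the electrons of each plaquette by three spins-1/2 coupled through an isotropic antiferromagnetic exchange $J_\triangle$, and we set $\gamma=1$. This gives the Heisenberg antiferromagnet of Refs.~\cite{Mam99,Mak11}. Each triangle is either in the quartet or in one of two chiral doublets. In the state of maximal polarization, a cell of either type has the energy
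\begin{equation}
e_{3/2}=\tfrac34J_\triangle+\tfrac32-2H,\qquad e_{1/2}=-\tfrac34J_\triangle+\tfrac12-H .
\end{equation}
The competing phases are the mixed spin-$(1/2,3/2)$ chain and the localized-magnon phase of polarized doublets. Their free energies are $g_{3/2}=e_{3/2}+f(T)$ and $g_{1/2}=e_{1/2}-T\ln2$. In this subsection $f$, $p$, $s$ and $s_0$ refer to $S=3/2$.

A doublet does not cut the chain. However, each of its bonds obeys
\begin{equation}
B\ge-\tfrac34\nu-\tfrac32\mu .
\label{eq:doublet}
\end{equation}
Indeed, the difference of the two sides has non-negative diagonal entries, and its only $2\times2$ block has the diagonal entries $1$ and $1/4$ and the off-diagonal entry $-1/2$. For any sequence of multiplets, the Hamiltonian measured from the polarized state is therefore bounded below by
\[
\sum_iK_{\ell_i}+(H-3)\sum_{\rm doublets}\mu_k ,
\]
where the quartet clusters have $\alpha=3/4$. For $3<H<4$ this is case (II). Since ${\rm Tr}\,e^{-\beta A}$ decreases with $A$, the summation of Sec.~\ref{sec:gs} gives
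\begin{equation}
0\le\min(g_{3/2},g_{1/2})-g\le T\big(e^{-\beta\delta_T/2}+e^{-\beta(H-3/2)}+e^{-\beta(H-3)}\big)\le e^{-c/T}
\label{eq:mainH}
\end{equation}
for some $c>0$ and all small $T$, uniformly in $J_\triangle$. The analog of (\ref{eq:x}) holds for the concentration of doublets. Throughout $3J<H<4J$ this concentration switches between $0$ and $1$ within an exponentially narrow interval of $J_\triangle$.

The difference of the two free energies is now
\begin{equation}
g_{1/2}-g_{3/2}=\varepsilon-\int_0^T[\ln2-s(T')]\,dT',\qquad\varepsilon=H+p-1-\tfrac32J_\triangle .
\end{equation}
If $s_0<\ln2$, the integrand is bounded below by a positive constant on a fixed interval of low temperatures. The argument of Sec.~\ref{sec:lt} then applies on this interval as $\varepsilon\to0^+$.

It remains to show that $s_0<\ln2$ does occur. At $H=4$ the mixed-spin Hamiltonian is, up to boundary terms, a sum of the operators $\tilde B\ge0$. By (\ref{eq:Bt}), a common null vector of these operators vanishes on every configuration with two or more deviations on one bond. It also changes by a fixed non-zero factor when a single deviation hops across a bond. Any two deviations can be brought together by such hops, so a connected segment has only two null vectors, with zero deviations and with one. Now drop the bond operators between consecutive segments of $\ell$ cells. As $f(0)=0$, this gives $s_0=\lim_{T\to0}(-f/T)\le(\ln2)/\ell$ for every $\ell$, and so $s_0=0$ at $H=4$. Furthermore, concavity implies
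\[
s_0=\inf_{T>0}\frac{f(0)-f(T)}T .
\]
This is an infimum of continuous functions of $H$, and it is hence upper semicontinuous. Therefore $s_0\to0$ as $H\to4$.

We conclude that {\it there is a field $H_*<4J$ such that the isotropic spin-1/2 Heisenberg double-tetrahedral chain has a thermal pseudo-transition for every $H_*<H<4J$.} As $\varepsilon\to0^+$, its entropy rises from $s_0$ to $\ln2$ within an interval $T_{\rm pc}\pm e^{-c'/T_{\rm pc}}$, where $T_{\rm pc}\sim\varepsilon/(\ln2-s_0)$. Its specific heat reaches at least a constant multiple of $T_{\rm pc}e^{c'/T_{\rm pc}}$.

\section{Conclusions}
\label{sec:4}

The present work shows that classical Ising spins are not needed for the pseudo-transition of the double-tetrahedral chain. In the spin-electron model, an exponentially narrow entropy step and an exponentially high specific-heat peak occur for every anisotropy between the Ising and isotropic limits, in an explicit field window with an optimal upper end. The transverse exchange even produces the phenomenon at fields where the Ising model shows only a Schottky anomaly. A pseudo-transition also occurs in a Heisenberg antiferromagnet made solely of spins-1/2 with isotropic couplings. Both results follow from the positivity of a boundary free energy, which was deduced from inequalities involving only three end spins of a cluster.

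Several points remain open. The proof relies on the conservation of the plaquette spins. It gives no numerical value of $\delta$, and it does not determine the shape of the peak, so it does not decide whether the quasicritical exponents of Ref.~\cite{Roj19} persist. We have also not proved that the residual entropy $s_0$ of the unfrustrated mixed-spin chain vanishes below saturation. This would fix the entropy step at exactly $\ln2$ in both models and would allow the choice $H_*=3J$.

\end{document}
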